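\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pay}{\mathrm{Pay}}

\title{Eliciting Expertise without the Data Processing Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How can a crowd be paid to work hard and answer honestly when nobody can check the answers? Kong and Schoenebeck proposed the Hierarchical Mutual Information Paradigm (HMIP) for this problem. Their main theorem says that HMIP is dominant truthful and that, with suitable coefficients, it induces the intended level of effort. The known argument rests on the data processing inequality for $f$-mutual information and, for randomized effort, on the convexity of $f$-mutual information.

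We give a short, self-contained proof that uses neither. HMIP pays an agent the value of the best bets that can be placed on her behalf. Any bets placed after a deviation could also have been placed after an honest report. This one observation (1) rules out lying, withholding and randomized effort together; and (2) needs only the fact that a convex function has supporting lines.
\end{abstract}

\section{Introduction}

Peer prediction rewards a worker by comparing her answer with the answers of other workers. This is a problem when some signals are cheap and others are expensive. Graders who look only at the spelling of an essay may agree more often than graders who check its argument, and a mechanism that rewards agreement will then favor the former~\cite{GWL16}.

Kong and Schoenebeck~\cite{KS18} respond by arranging the signals in a hierarchy. Their paradigm, HMIP, pays for information about each level only after conditioning on the levels below it.

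\subsection{Our setting}

We revisit the main theorem of that paper, Theorem~3.7, on which its mechanisms are modeled. (Numbering refers to the full arXiv version.) The theorem must exclude two kinds of deviation:
\begin{enumerate}
\item \textbf{An agent distorts or withholds what she has learned.}
\item \textbf{An agent randomizes her effort}, for instance by reading half of the essays and guessing on the rest.
\end{enumerate}
The second kind needs an argument because mutual information is not linear in the agent's strategy.

In~\cite{KS18} the two kinds are handled by two lemmas imported from~\cite{KS19}. The first is the data processing inequality (Lemma~2.3), which comes from the monotonicity of $f$-divergences. The second is the convexity of $f$-mutual information (Lemma~2.4), which comes from their joint convexity. Each property has to be proved for divergences, transferred to mutual information, and then applied under conditioning. The proof of Theorem~3.7 invokes the first lemma. The argument for randomized effort is written out in the appendix of~\cite{KS18}, for the multi-task mechanisms.

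\subsection{Key Insight}

Imagine a broker who reads an agent's report and then bets on what her peers will say. He chooses from a menu of bets that the agent cannot influence, he bets as well as her report allows, and she keeps the winnings.

The agent gains nothing by misleading such a broker. Fix her coin tosses. Her report is now a function of her signals, so a broker who was told the signals could have applied that function himself and placed the same bets. Her winnings minus her costs are therefore an average of numbers, none of which exceeds the utility of the best honest strategy.

It remains to see that HMIP is such a broker. The bets come from the lines that lie below the graph of $f$.

\subsection{Our contribution}

\begin{description}
\item[Representation:] We write the whole HMIP score, with all of its levels and its conditioning, as the value of a single betting problem (Lemma~\ref{lem:bets}). This is an identity, and no strategies enter its proof.
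\item[Analysis:] We deduce the theorem from one displayed inequality (Theorem~\ref{thm:main}). The proof covers every convex $f$, all mixed strategies, and priors that differ between agents or contain zeros. Both lemmas above, and the two properties of divergences behind them, drop out of the argument. So does the separate treatment of randomized effort.
\end{description}
The theorem is due to Kong and Schoenebeck, and the ideas we combine are classical. What we offer is a shorter route from the definitions to their result.

\subsection{Road Map}

Section~\ref{sec:tools} recalls $f$-mutual information and proves the one fact about convex functions that we need. Section~\ref{sec:framework} states the model and the paradigm, and Section~\ref{sec:analysis} contains the proof. Section~\ref{sec:discussion} describes how far the argument reaches.

\subsection{Related Work}

\paragraph{Mechanism design perspective}
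The closest earlier argument is that of Schoenebeck and Yu~\cite{SY21}. For agents with costless signals, they use a variational formula to show that no strategy profile and scoring function together earn more than the mutual information of the true signals. Kong and Schoenebeck~\cite{KS18b} had used the same duality to elicit forecasts. We apply this point of view to a conditional, hierarchical score, and we put the choice of effort inside the same inequality. Aznag et al.~\cite{ABC26} build mutual informations from the value of information under a proper scoring rule. Yu and Zhang~\cite{YZ26} treat cheap signals by auditing instead of conditioning.

\paragraph{Decision theory perspective}
That a better informed decision maker can imitate a worse informed one is the easy direction of Blackwell's theorem~\cite{Bla53}. It is also the idea behind the revelation principle~\cite{Mye79}. Measuring information by its value in a decision problem goes back at least to DeGroot~\cite{DeG62}.

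\paragraph{Information theory perspective}
Fact~\ref{fact:lines} is known. It is the support function form of an $f$-divergence~\cite{Gus08,WC24}, which is equivalent to the variational formula used in~\cite{NWJ10}. Such formulas are a textbook way to derive data processing and convexity~\cite{PW25}, and a recent paper reproves data processing using homogeneity~\cite{DPI26}. Any of these proofs could be inserted into the two-lemma argument. We apply the formula directly to the agent's utility instead.

\section{Mechanism Design Tools}\label{sec:tools}

All random variables take finitely many values. Let $f:(0,\infty)\to\mathbb{R}$ be convex with $f(1)=0$.

\subsection{$f$-mutual information}

For $u,v>0$ put $F(u,v):=u\,f(v/u)$. For $v\ge 0$ use the standard convention~\cite{CS04}
\[
F(0,v):=v\lim_{t\to\infty}\frac{f(t)}{t}.
\]
The limit may be $+\infty$, and we set $0\cdot\infty=0$ throughout.

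\begin{definition}[Conditional $f$-mutual information~\cite{KS19}]
For random variables $X,Y,Z$,
\[
MI^f(X;Y|Z):=\sum_{z:\,\Pr[z]>0}\Pr[z]\sum_{x,y}F\big(\Pr[x,y|z],\ \Pr[x|z]\Pr[y|z]\big).
\]
\end{definition}

Here the second argument of $F$ is positive whenever the first is, so every term is defined. Taking $f(t)=-\log t$ gives Shannon's mutual information, and $f(t)=|t-1|$ gives the total variation version.

\subsection{Supporting lines}

Let $C:=\{(a,b)\in\mathbb{R}^2: a+bt\le f(t)\text{ for all }t>0\}$ be the set of lines below $f$.

\begin{fact}\label{fact:lines}
Wherever $F$ is defined, $F(u,v)=\sup_{(a,b)\in C}(au+bv)$.
\end{fact}

\begin{proof}
If $u>0$, then $au+bv=u(a+b\,v/u)\le u f(v/u)$, with equality for a supporting line at $v/u$. If $u=0$, we need the supremum of the slopes $b$ to be $\lim f(t)/t$. No slope is larger, since $a/t+b\le f(t)/t$. A supporting line at $t>1$ has slope at least $f(t)/(t-1)$, which tends to this limit.
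\end{proof}

\section{Model and Mechanism Design Framework}\label{sec:framework}

The model, the paradigm and the goals in this section are those of~\cite[Section~3]{KS18}.

\subsection{Hierarchical Information Structure}

There are $n$ agents and a finite, partially ordered set $M$ of \emph{methods}. Method $m$ gives agent $i$ a signal $\Psi_i^m$. If she performs $\ell$, she pays the cost $h_i(\ell)$ and observes
\[
X_\ell:=(\Psi_i^m)_{m\preceq\ell}.
\]
We also let $\ell$ stand for doing nothing, with zero cost and a constant $X_\ell$. Agents may have different priors over the signals. When we discuss agent $i$, all probabilities are hers.

The symbol $\Psi_{-i}^m$ denotes the level $m$ signal of any agent other than $i$. As in~\cite{KS18}, the prior is symmetric, so that the joint law of $i$'s signals and $(\Psi_{-i}^m)_{m\in M}$ does not depend on which agents are meant.

A \emph{report} gives, for each method, either a signal value or a blank. The \emph{honest report} lists the observed signals and leaves the rest blank, so we identify it with $X_\ell$.

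\begin{definition}[Strategy]
An agent draws a method at random, and then draws a report from a distribution that depends on what she observed. Her randomness is independent of the signals and of all other randomness.
\end{definition}

She may as well draw in advance a report for every possible observation. A strategy is then a distribution $\pi$ on the finitely many pairs $(\ell,r)$, where $r$ maps the values of $X_\ell$ to reports. She draws $(\ell,r)$ from $\pi$, performs $\ell$, and submits $R=r(X_\ell)$.

\subsection{Mechanism Design Framework}

\paragraph{Hierarchical Mutual Information Paradigm (HMIP($MI^f,\{\alpha_m\}_m$))}
The parameters are $f$ and coefficients $\alpha_m\ge0$.
\begin{description}
\item[Report] Each agent submits a report.
\item[Payment/Information Score] To pay agent $i$, choose for each $m$ another agent who supplies a level $m$ entry. The choice is arbitrary, but does not depend on $i$'s report or on the values reported. Call that entry $Y_m$, and let $Y_m$ be blank if there is no such agent. Put $Z_m:=(Y_{m'})_{m'\prec m}$. If her report is the random variable $R$, agent $i$ receives
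\begin{equation}\label{eq:pay}
\Pay(R):=\sum_{m\in M}\alpha_m\,MI^f(R;Y_m|Z_m).
\end{equation}
\end{description}
A level that nobody else supplies contributes $0$. The agent's \emph{utility} is her payment minus her expected cost.\footnote{In~\eqref{eq:pay} all coin tosses are part of the law of the reports. One may instead toss some coins first and compute the score for their outcome. This reading is covered too. For coins of the other agents or of the mechanism, append their outcome to every $Z_m$; then~\eqref{eq:pay} is the expected score. For agent $i$'s own coins, she is playing a lottery over the strategies above, which cannot beat the best of them.}

\begin{definition}[Amount of information and prudent strategy]
For agent $i$, the amount of information of method $\ell$ is
\[
AOI(\ell):=\sum_{m\in M}\alpha_m\,MI^f\big(X_\ell;\Psi_{-i}^m\,\big|\,(\Psi_{-i}^{m'})_{m'\prec m}\big).
\]
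She is \emph{prudent} if she performs an $\ell$ that maximizes $AOI(\ell)-h_i(\ell)$ and reports honestly.
\end{definition}

\begin{definition}[Potent coefficients]
The coefficients are \emph{potent} if each maximal method is the method of the prudent strategy of at least two agents.\footnote{As in the proof in~\cite{KS18}, this means that these agents do perform that method when they play prudently. The distinction matters only when there are ties.}
\end{definition}

\paragraph{Mechanism design goals}
A mechanism is \emph{dominant truthful} if, whatever the others do, each agent can maximize her utility by performing one fixed method and reporting honestly. It is \emph{potent} if prudent play maximizes each agent's utility whenever she believes that the others are prudent.

\subsection{Analysis of HMIP}\label{sec:analysis}

\begin{theorem}[Kong and Schoenebeck {\cite[Theorem~3.7]{KS18}}]\label{thm:main}
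For every convex $f$, HMIP($MI^f,\{\alpha_m\}_m$) is dominant truthful. If the coefficients are potent, it is also potent.
\end{theorem}

Fix an agent $i$ and the strategies of the others. This fixes the random variables $Y_m$ and $Z_m$. For each $m$, each value $y$ of $Y_m$, and each value $z$ of $Z_m$ with positive probability, define the \emph{ticket}
\[
T_{m,y,z}(a,b):=\alpha_m\,\one[Z_m=z]\,\big(a\,\one[Y_m=y]+b\,\Pr[Y_m=y|Z_m=z]\big),\qquad (a,b)\in C.
\]
A \emph{bet} is a sum of tickets, one for each triple $(m,y,z)$. Bets are random variables that do not involve agent $i$'s strategy. A \emph{plan} for a random variable $X$ assigns a bet $B_x$ to each possible value $x$, and its winnings are $B_X$.

\begin{lemma}[The score is the value of the best plan]\label{lem:bets}
For every random variable $X$,
\[
\Pay(X)=\sup_{\text{plans for }X}\E[B_X].
\]
\end{lemma}

\begin{proof}
By Fact~\ref{fact:lines}, the term of $\Pay(X)$ indexed by $(m,x,y,z)$ equals
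\[
\sup_{(a,b)\in C}\alpha_m\big(a\Pr[x,y,z]+b\Pr[x,z]\Pr[y|z]\big)
=\sup_{(a,b)\in C}\E\big[\one[X=x]\,T_{m,y,z}(a,b)\big].
\]
A plan is exactly a separate choice of $(a,b)$ for each of these finitely many terms, so the sum of the suprema is the supremum over plans.
\end{proof}

\begin{proof}[Proof for Theorem~\ref{thm:main}]
\emph{Dominant truthful.} Let $u^*:=\max_\ell\big(\Pay(X_\ell)-h_i(\ell)\big)$. Agent $i$ obtains $u^*$ by performing a maximizing $\ell$ and reporting honestly.

Take any strategy $\pi$, with report $R$ and expected cost $c$, and any plan $B$ for $R$. For each pair $(\ell,r)$, the assignment $x\mapsto B_{r(x)}$ is a plan for $X_\ell$, so $\E[B_{r(X_\ell)}]\le\Pay(X_\ell)$ by Lemma~\ref{lem:bets}. The pair is drawn independently of the signals and the bets. Hence
\begin{equation}\label{eq:main}
\E[B_R]-c=\sum_{(\ell,r)}\pi(\ell,r)\,\big(\E[B_{r(X_\ell)}]-h_i(\ell)\big)\le u^*.
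\end{equation}
Taking the supremum over plans gives $\Pay(R)-c\le u^*$.

\emph{Potent.} Suppose that the coefficients are potent and the other agents are prudent. Each $m$ lies at or below some maximal method. Two agents perform that method, and one of them is not $i$, so level $m$ is supplied. Every supplied entry is a true signal. Thus $Y_m=\Psi_{-i}^m$ for all $m$, and $\Pay(X_\ell)=AOI(\ell)$ for all $\ell$. A prudent strategy therefore earns $u^*$, which we have just shown to be optimal.
\end{proof}

\begin{example}[Peer grading]
Take one method, $\alpha=1$ and $f(t)=|t-1|$. Two graders judge the writing of an essay as good or bad. As in the running example of~\cite{KS18}, each verdict is uniform and they agree with probability $0.82$. The line $(a,b)=(1,-1)$ buys, at its fair price $1/2$, a ticket that pays $1$ on a given verdict of the peer. The line $(-1,1)$ sells that ticket. The best plan buys the reported verdict and sells the other one. It wins $0.82-0.18=0.64$, which is the mutual information.

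If the grader reverses her verdict, the broker reverses his bets, and nothing changes. If she reads the essay at cost $h$ half of the time and otherwise guesses, her utility is $0.32-h/2$. This is the average of the honest utilities $0.64-h$ and $0$, so it does not exceed the larger one.
\end{example}

\section{Discussion and Future Work}\label{sec:discussion}

The proof of dominant truthfulness uses nothing about the prior, the partial order or the costs. It needs only that the agent has finitely many ways to gather information, and that $\alpha_m$, $Y_m$ and $Z_m$ are outside her control.

For example, the Learning-based Multi-HMIM of~\cite{KS18} learns its levels and coefficients from the other agents' reports. With infinitely many tasks and the same strategy on each, which is the regime analyzed there, its score has the form~\eqref{eq:pay}. Inequality~\eqref{eq:main} thus also gives the dominant truthfulness assertion of~\cite[Theorem~4.13]{KS18}, whether or not the levels are learned correctly.

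We have not reproved the clustering guarantee in that theorem. Nor have we treated Multi-HMIM and Single-HMIM, which use other payment rules. With finitely many tasks an agent can also let her report on one task depend on her signals for another, and this is known to destroy dominant truthfulness for the determinant mechanism~\cite{Fro26}. It would be useful to know which finite-sample hierarchical payments can still be described by a broker with a fixed menu.

\end{document}
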